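\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\ZZ}{\mathcal Z}
\title{A Global Hopf Theorem for Three-Dimensional\\ Competitive Lotka--Volterra Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that all periodic orbits of a strictly competitive three-dimensional Lotka--Volterra system lie on a single Hopf branch, provided the competition coefficients are not strongly cyclic in an explicit sense. We place the system in a circle of competitive Lotka--Volterra systems by rotating its growth vector about the axis of a quadratic cone. The periodic orbits of this family form exactly two analytic arcs. Each runs from a Hopf point to the boundary of the octant, and no system meets both. The limit cycles of a system are therefore the isolated zeros of one analytic function, which continues the local Hopf bifurcation curve. On an open and dense set of systems that are not strongly cyclic, all periodic orbits are hyperbolic and their number is finite and locally constant. The proof uses no computation.
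\end{abstract}

{\small\noindent\textbf{Keywords.} Three-dimensional competitive Lotka--Volterra system, limit cycles, global Hopf bifurcation, rotated vector fields, carrying simplex, generic hyperbolicity.\par}

\section{Introduction}

Where do the limit cycles of three competing species come from? May and Leonard showed that three competitors can oscillate \cite{MayLeonard}, and Hirsch reduced the long-term dynamics to an invariant surface, the carrying simplex \cite{Hirsch}. Zeeman found Hopf bifurcations in six of her 33 nullcline classes, and the other classes have no periodic orbits \cite{Zeeman,ZVD}. This classification does not say how the cycles within the six classes are related to the Hopf bifurcations.

Later work has mostly looked for systems with many cycles. Hofbauer and So obtained two \cite{HofbauerSo}, and examples with three and four followed \cite{GYW,YHX}. The present record is nine. Li, Tian and Yu unfold a fine focus of order eight and trap one more cycle by the Poincar\'e--Bendixson theorem \cite{LTY}. Wang, Shao and Dai certify seven small cycles together with two of finite amplitude, which they located numerically \cite{WSD}. In these examples the small cycles and the large ones are found by unrelated methods.

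Much less is known about the cycles of a general system. Xiao and Li proved finiteness in the absence of a heteroclinic polycycle \cite{XiaoLi}. Two further questions arise. Is every limit cycle the continuation of a small Hopf cycle, or can cycles lie on branches that no local bifurcation detects? Can all cycles be made hyperbolic by changing the interaction coefficients? The global Hopf theorems \cite{AY,MPY} follow a branch away from a Hopf point, but they do not exclude other branches. The Kupka--Smale theorem does not apply, since its perturbations leave the Lotka--Volterra family. We answer both questions under an explicit condition on the coefficients.

A system with a periodic orbit has a positive equilibrium, which we move to \(E=\one=(1,1,1)\). We write
\begin{equation}\label{eq:model}
\dot x_i=x_i\,g_i(x),\qquad g(x)=M(\one-x),\qquad M=(a_{ij}),\quad a_{ij}>0 .
\end{equation}
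The intrinsic growth rates are the entries of \(r=M\one\). A periodic orbit will always mean a nonconstant one in the open octant. Attach to each of the six permutations \(\sigma\) the weight
\[
w_\sigma=\sqrt{a_{1\sigma(1)}a_{2\sigma(2)}a_{3\sigma(3)}} .
\]
A permutation is \emph{dominant} if its weight is at least the sum of the other five. We call \(M\) \emph{strongly cyclic} if one of the two 3-cycles is dominant.

This property is unchanged by positive scalings of rows and columns. It therefore depends only on the dimensionless competition coefficients, and not on the growth rates. The May--Leonard matrix with first row \((1,\alpha,\beta)\) is strongly cyclic exactly when \(|\sqrt\alpha-\sqrt\beta|\ge1\). Neither of the nine-cycle examples is strongly cyclic (Section~\ref{sec:examples}).

Let \(R_\theta\) be the rotation through the angle \(\theta\) about \(\one\). For a positive diagonal matrix \(D\), put
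\begin{equation}\label{eq:family}
M_\theta=D^{-1}R_\theta D\,M,\qquad \theta\in\R/2\pi\mathbb Z .
\end{equation}
We call \(E\) a Hopf point if it has a pair of nonzero imaginary eigenvalues.

\begin{theorem}\label{thm:main}
Suppose that system \eqref{eq:model} has a periodic orbit and that \(M\) is not strongly cyclic. Then \(D\) can be chosen so that every \(M_\theta\) has positive entries and the following statements hold.
\begin{enumerate}
\item[(a)] The equilibrium \(E\) is a Hopf point for exactly two values of \(\theta\). The periodic orbits of all the systems \(M_\theta\) form exactly two analytic arcs, one issuing from each Hopf point. No value of \(\theta\) occurs on both arcs.
\item[(b)] Let \(s\mapsto(\Theta(s),\gamma(s))\), \(0<s<\infty\), be a regular analytic parameterization of one arc, with \(\gamma(s)\to E\) as \(s\to0\). As \(s\to\infty\), the angle \(\Theta(s)\) converges and the distance from \(\gamma(s)\) to the boundary of the octant tends to zero. The orbit \(\gamma(s)\) is hyperbolic if and only if \(\Theta'(s)\ne0\). If \(s<s'\) and \(\Theta(s)=\Theta(s')\), then \(\gamma(s')\) encloses \(\gamma(s)\) on the carrying simplex.
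\item[(c)] For all but countably many \(\theta\), the system \(M_\theta\) has finitely many periodic orbits, all hyperbolic, and every matrix sufficiently close to \(M_\theta\) has the same number of periodic orbits.
\end{enumerate}
\end{theorem}

In particular, the periodic orbits of the original system correspond to the zeros of one analytic function \(\Theta\), in their order of nesting.

\begin{corollary}\label{cor:generic}
Among the positive matrices that are not strongly cyclic, there is an open and dense set on which all periodic orbits are hyperbolic and their number is finite and locally constant.
\end{corollary}

We do not obtain an upper bound for the number of limit cycles, and our method leaves the strongly cyclic case open.

The model for the proof is the planar theory of rotated vector fields of Duff \cite{Duff} and Perko \cite{Perko}. In three dimensions the carrying simplex moves with the parameter and need not be smooth, so that theory cannot be applied to it. We work instead with the strong stable manifold of a periodic orbit. This is a cylinder that separates the octant, and the periodic orbits of nearby rotated systems cannot cross it. Quadratic cones were used for three-dimensional competitive flows by Ortega and S\'anchez \cite{OS}. Here the cone supplies the group of rotations.

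\section{The rotated family and its Hopf points}\label{sec:family}

\subsection{Two invariant cones}

Let \(\KK\) be the closed positive octant. We use the following properties of the carrying simplex \(\Sigma\subset\KK\) \cite{Hirsch,Zeeman}. It is compact and invariant, and radial projection maps it homeomorphically onto a closed triangle. It is unordered, which means that the difference of two distinct points is never in \(\pm\KK\). In backward time, points below \(\Sigma\) tend to the origin and points above \(\Sigma\) leave every bounded set, uniformly for initial points in a compact set. Thus every compact invariant subset of \(\KK\setminus\{0\}\) lies in \(\Sigma\).

Let \(\pi\) be the orthogonal projection along \(\one\). There is an absolute constant \(C_0\) such that
\begin{equation}\label{eq:lip}
|x-x'|\le C_0\,|\pi(x-x')|\qquad\text{if }x-x'\notin\pm\KK .
\end{equation}

In the coordinates \(y=\log x\), system \eqref{eq:model} is \(\dot y=g\). Tangent vectors in the open octant are written in these coordinates unless we say otherwise. With \(X=\diag(x)\), the variational equation and its adjoint are
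\begin{equation}\label{eq:var}
\dot v=-MXv,\qquad \dot n=XM^{\mathsf T}n .
\end{equation}
If \(\dot V=-XMV\), then \(v=MV\) solves the first equation. Both \(MX\) and \(XM\) have positive entries. Hence the backward variational flow preserves \(\KK\) and also the smaller cone \(M\KK\), and it maps \(\KK\setminus\{0\}\) into the interior of \(\KK\). Since \(g(x(t))\) solves the variational equation and \(\Sigma\) is unordered,
\begin{equation}\label{eq:unordered}
g(x)\notin\pm\KK\qquad\text{at every positive point of \(\Sigma\) that is not an equilibrium.}
\end{equation}

We shall use one fact about a \(3\times3\) matrix \(N\) with zero diagonal and positive off-diagonal entries. Its characteristic polynomial is \(\lambda^3-p\lambda-q\), where
\[
p=N_{12}N_{21}+N_{23}N_{32}+N_{31}N_{13},\qquad q=N_{12}N_{23}N_{31}+N_{13}N_{21}N_{32}.
\]
Therefore its Perron eigenvalue minus one has the sign of \(p+q-1\).

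\begin{lemma}\label{lem:necessary}
If \eqref{eq:model} has a periodic orbit \(\gamma\), then \(\det M>0\), the orbit encloses \(E\) on \(\Sigma\), and only a 3-cycle can be dominant.
\end{lemma}

\begin{proof}
A loop outside \(\pm\KK\) has the same winding number about all lines directed by positive vectors. Let \(\epsilon=\pm1\) be the orientation of the Jordan curve \(\pi\gamma\). The loop \(\dot x=Xg\) has winding number \(\epsilon\), by the theorem of turning tangents. It is homotopic to \(g\) outside \(\pm\KK\). The loop \(x-\one\) has winding number \(\epsilon\) if \(\gamma\) encloses \(E\), and zero otherwise.

Now \(g=-M(x-\one)\), and the determinant of the map \(\R^3/\R\one\to\R^3/\R r\) induced by \(-M\) has the sign of \(\det M\). So the winding number of \(g\) is \(\operatorname{sign}(\det M)\) times that of \(x-\one\). This proves the first two assertions.

A dominant transposition would give \(\det M=\sum_\sigma\operatorname{sign}(\sigma)w_\sigma^2<0\). To exclude the identity, put \(A_i=\max_\gamma|x_i-1|\). Where this maximum is attained we have \(g_i=0\). Hence \(A\le NA\), with \(N_{ij}=a_{ij}/a_{ii}\) for \(i\ne j\). The Perron eigenvalue of \(N\) is therefore at least one, and so
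\[
w_{\rm id}^2\le\sum_{\sigma\ne\rm id}w_\sigma^2<\Big(\sum_{\sigma\ne\rm id}w_\sigma\Big)^2. \qedhere
\]
\end{proof}

From now on we assume that \(\det M>0\) and that no permutation is dominant. By Lemma~\ref{lem:necessary}, this follows from the hypotheses of Theorem~\ref{thm:main}.

\subsection{A quadratic cone between them}

Let \(C=\{z:z_1+z_2+z_3\ge\sqrt2\,|z|\}\) be the circular cone inscribed in \(\KK\). By Heron's formula, a positive vector \(z\) is interior to \(C\) exactly when \(\sqrt{z_1},\sqrt{z_2},\sqrt{z_3}\) satisfy the strict triangle inequalities. The problem of fitting a conic between two nested polygons has been studied under the name of positive semidefinite rank two \cite{FGPRT,KRR}. We give a direct proof of the case we need.

\begin{lemma}\label{lem:cone}
There is a positive diagonal matrix \(D\) such that the columns of \(DM\) are interior to \(C\).
\end{lemma}

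\begin{proof}
Put \(\ell_{ij}=\sqrt{a_{ij}}\). It suffices to solve the nine inequalities
\[
d_i\ell_{ij}<\sum_{k\ne i}d_k\ell_{kj},\qquad 1\le i,j\le3,
\]
in the plane \(d_1+d_2+d_3=1\). Indeed, adding two of them with the same \(j\) shows that all \(d_k>0\), and we can take \(D=\diag(d_i^2)\). By Helly's theorem, it is enough to solve any three of them.

If some index \(k\) does not occur as \(i\) among the three, the coordinate vector \(e_k\) is a solution. Otherwise they are indexed by \((1,j_1),(2,j_2),(3,j_3)\). They then read \(d<Nd\), with \(N_{ik}=\ell_{kj_i}/\ell_{ij_i}\) for \(k\ne i\). If \(j_i=j_k\) for some \(i\ne k\), then \(N_{ik}N_{ki}=1\), so \(p+q>1\). If \(i\mapsto j_i\) is a permutation \(\sigma\), then \(p+q=\sum_{\tau\ne\sigma}w_\tau/w_\sigma>1\). In both cases the Perron vector of \(N\) is a solution.
\end{proof}

Fix such a \(D\), and put
\[
\CC=D^{-1}C,\qquad T_\theta=D^{-1}R_\theta D,\qquad B=\frac{\dd T_\theta}{\dd\theta}\Big|_{\theta=0}.
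\]
The maps \(T_\theta\) preserve \(\CC\). Thus \(M_\theta=T_\theta M\) has positive entries, its determinant equals \(\det M\), and
\[
M_\theta\KK\subset\CC\subset\KK .
\]
The growth vector of \(M_\theta\) is \(g_\theta=T_\theta g\), so \(\partial_\theta g_\theta=Bg_\theta\). The next inequality replaces the defining property of a planar rotated family.

\begin{lemma}\label{lem:rotation}
There is \(\varphi_0\in(0,\pi)\) with the following property. If \(\xi\notin\pm\CC\) and \(v\in M_\theta\KK\setminus\{0\}\) for some \(\theta\), then
\[
\det(\xi,B\xi,v)>0,\qquad
\varphi\,\det(\xi,T_\varphi\xi,v)>0\quad\text{for }0<|\varphi|<\varphi_0 .
\]
\end{lemma}

\begin{proof}
Let \(u=\one/\sqrt3\). Write \(D\xi=z_0u+z'\) and \(Dv=v_0u+v'\), with \(z',v'\perp u\). In these coordinates \(C\) is given by \(z_0\ge\sqrt2\,|z'|\), so \(|z_0|<\sqrt2\,|z'|\). There is \(\kappa\in(0,1)\), independent of \(\theta\) and \(v\), such that \(\sqrt2\,|v'|\le\kappa v_0\). Indeed, such a bound holds for the columns of \(DM\), and it is preserved by rotations and nonnegative combinations. We have
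\[
\det D\cdot\det(\xi,T_\varphi\xi,v)=v_0|z'|^2\sin\varphi+z_0\det(u,R_\varphi z'-z',v').
\]
The last term is at most \(2\kappa v_0|z'|^2|\sin(\varphi/2)|\) in absolute value. Both assertions follow, with \(\varphi_0=2\arccos\kappa\).
\end{proof}

\subsection{The two Hopf points}

Let \(\Phi(\theta)\) be the value of \(\log\big(a_{12}a_{23}a_{31}/(a_{13}a_{21}a_{32})\big)\) for the matrix \(M_\theta\).

\begin{lemma}\label{lem:gradient}
The function \(\Phi\) has a zero. If \(\Phi(\theta)=0\), the system \(M_\theta\) has no periodic orbit.
\end{lemma}

\begin{proof}
Adding \(2\pi/3\) to \(\theta\) permutes the rows of \(DM_\theta\) cyclically. Hence \(\Phi(\theta)+\Phi(\theta+2\pi/3)+\Phi(\theta+4\pi/3)=0\), and \(\Phi\) has a zero. At a zero, \(GM_\theta\) is symmetric for some positive diagonal matrix \(G\). MacArthur's function \((x-\one)^{\mathsf T}GM_\theta(x-\one)\) \cite{MacArthur} then has derivative \(-2g_\theta^{\mathsf T}GXg_\theta\). This is negative at every positive point other than \(E\).
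\end{proof}

\begin{proposition}\label{prop:hopf}
The equilibrium \(E\) is a Hopf point for exactly two values of \(\theta\). At both, the eigenvalues cross the imaginary axis with nonzero speed. The function \(\Phi\) is positive at one value and negative at the other.
\end{proposition}

\begin{proof}
The Jacobian at \(E\) is \(-M_\theta\). Let \(h_\theta\) be a positive left Perron vector of \(M_\theta\). The plane \(\Pi_\theta=\ker h_\theta\) is invariant and meets \(\pm\KK\) only at zero. It carries the two other eigenvalues, whose product is positive.

Let \(\bar\pi\) be the quotient map by the rotation axis \(a=D^{-1}\one\). Give the quotient plane an orientation and a Euclidean structure in which \(T_\theta\) acts as the rotation \(\bar R_\theta\) through \(\theta\). For a covector \(h\) that is positive on \(\CC\setminus\{0\}\), let \(\iota_h\) be the inverse of \(\bar\pi|_{\ker h}\). The restriction of \(M_\theta\) to \(\Pi_\theta\) is represented by \(L=L_\theta=\bar\pi M_\theta\iota_{h_\theta}\). Put
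\[
\zeta(\theta)=(L_{11}+L_{22})+i(L_{21}-L_{12}).
\]
Then \(|\zeta|^2\ge4\det L>0\), and the Hopf condition is \(\Rea\zeta=0\).

We first show that \(\zeta\) winds once around zero. We have
\[
L_\theta^{-1}=\big(\bar\pi M^{-1}\iota_{h}\big)\bar R_{-\theta},\qquad h=h_\theta\circ T_\theta .
\]
The map in parentheses is invertible for every \(h\) that is positive on \(\CC\setminus\{0\}\), because \(h(Ma)>0\). These covectors form a convex set. Hence the loop \(L_\theta\) is homotopic, among matrices of positive determinant, to \(\bar R_\theta L_0\). For this last loop, \(\zeta=e^{i\theta}\zeta(0)\).

At a Hopf point, choose a positively oriented basis of \(\Pi_\theta\) in which \(M_\theta\) acts by \(\omega\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\). Then \(\omega\) has the sign of \(\Ima\zeta\). Let \(\beta\) be the matrix of \(B|_{\Pi_\theta}\) followed by the projection to \(\Pi_\theta\) along the right Perron vector \(v\in M_\theta\KK\). Lemma~\ref{lem:rotation}, applied to the two basis vectors, gives \(\beta_{21}>0>\beta_{12}\). Since \(\partial_\theta M_\theta=BM_\theta\), first-order perturbation of the eigenvalues gives
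\[
\partial_\theta\Rea\zeta=\omega(\beta_{12}-\beta_{21}).
\]
Thus every crossing of the imaginary axis by \(\zeta\) is transverse and counterclockwise. There are exactly two crossings, and they have opposite signs of \(\omega\).

Finally, let \(M_\theta z=i|\omega|z\) with \(z\ne0\), and put \(c=\Rea z\times\Ima z\). This is a nonzero multiple of \(h_\theta\), and its sign is opposite to that of \(\omega\). With \(a_{ij}\) now denoting the entries of \(M_\theta\), the imaginary part of \(\bar z_1(M_\theta z)_1\) gives
\[
a_{12}c_3-a_{13}c_2=|\omega||z_1|^2>0 .
\]
The two cyclically shifted inequalities also hold. Multiplying them shows that \(\Phi\) has the sign of \(c\).
\end{proof}

\section{Periodic orbits and their stable cylinders}\label{sec:cylinders}

\subsection{Limits of periodic orbits}

The next lemma adapts the usual description of planar limit periodic sets \cite{Roussarie}.

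\begin{lemma}\label{lem:limits}
Let positive matrices \(M^{(k)}\) converge to a positive matrix \(M^*\) with \(\det M^*>0\), and let \(\gamma_k\) be a periodic orbit of \(M^{(k)}\). A subsequence of \(\gamma_k\) converges in the Hausdorff metric to an invariant subset \(\Gamma\) of the carrying simplex of \(M^*\). Along it, one of the following holds.
\begin{enumerate}
\item[(i)] \(\Gamma=\{E\}\), the equilibrium is a Hopf point of \(M^*\), and the periods tend to the period of the linearized system.
\item[(ii)] \(\Gamma\) is a periodic orbit, and \(\gamma_k\) closes after one turn along \(\Gamma\) for large \(k\).
\item[(iii)] \(E\notin\Gamma\), and the limit sets of all orbits in \(\Gamma\) consist of boundary equilibria.
\end{enumerate}
\end{lemma}

\begin{proof}
On \(\gamma_k\) we have \(x_i\le r_i/a_{ii}\) for the corresponding coefficients, and at each point some coordinate exceeds one. Hence a limit \(\Gamma\) exists. It is compact and invariant and avoids the origin, so it lies on the carrying simplex.

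Let \(x^*\in\Gamma\) be a point that is not an equilibrium. Take a short open segment \(I\) through \(\pi x^*\), transverse to the projected velocity. By \eqref{eq:lip}, for large \(k\) every point of \(\gamma_k\) that projects into \(I\) is close to \(x^*\). All crossings of \(I\) by the Jordan curve \(\pi\gamma_k\) therefore have the same direction, so there is at most one. Consequently \(\pi\Gamma\) meets \(I\) only at \(\pi x^*\). An orbit in \(\Gamma\) that has \(x^*\) in a limit set must then be periodic. If \(x^*\) is periodic, \(\gamma_k\) follows its orbit, returns to \(I\), and closes. This gives (ii) or (iii) when \(E\notin\Gamma\).

Suppose \(E\in\Gamma\). Let \(x_k(0)\) be a point of \(\gamma_k\) nearest to \(E\), at distance \(\varepsilon_k\to0\). A subsequence of \((x_k(t)-\one)/\varepsilon_k\) converges, locally uniformly in \(t\), to a solution of \(\dot z=-M^*z\) with \(|z(t)|\ge1\) for all \(t\). This solution never enters the interior of \(\pm\KK\). Its Perron component is zero, since that component would dominate as \(t\to-\infty\). The other two eigenvalues have positive product, so the bound \(|z(t)|\ge1\) forces them to be imaginary. Thus \(z\) is periodic. The argument with a transverse segment applies to the rescaled curves and shows that they close after one turn. This gives (i).
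\end{proof}

\subsection{The stable cylinder}

Let \(\ZZ\) be the set of pairs \((\theta,\gamma)\) in which \(\gamma\) is a periodic orbit of \(M_\theta\). We use the Hausdorff metric on orbits. By Lemma~\ref{lem:gradient} we can cut the circle at an angle with no periodic orbit. We therefore regard \(\theta\) as a bounded real function on \(\ZZ\).

Fix \((\theta,\gamma)\in\ZZ\). The backward monodromy of \(\dot V=-XM_\theta V\) has positive entries and diagonal entries greater than one. Hence \(\gamma\) has a simple multiplier \(\mu_s\in(0,1)\), smaller in modulus than the other two, with a Floquet solution \(v(t)\) in the interior of \(M_\theta\KK\). The other multipliers are \(1\) and a number \(\mu>\mu_s\). The orbit is hyperbolic exactly when \(\mu\ne1\).

Take a Poincar\'e section that contains the direction \(v(0)\). The return map has a local strong stable curve tangent to \(v(0)\). Let \(W(\gamma)\) be the union of the full orbits through this curve. Also fix \(L_*\) so large that the slab
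\[
\mathcal S=\{x>0:\ \tfrac12\le x_1+x_2+x_3\le L_*\}
\]
contains the positive points of all the carrying simplices \(\Sigma_\theta\) in its interior.

\begin{lemma}\label{lem:cylinder}
The set \(W(\gamma)\) is a smooth cylinder, closed in the open octant, and \(W(\gamma)\cap\Sigma_\theta=\gamma\). Its complement has two components, the \emph{inside} and the \emph{outside}. The inside meets \(\mathcal S\) in a relatively compact subset of the open octant, and it meets \(\Sigma_\theta\) in the disc bounded by \(\gamma\). The cylinder can be oriented so that every tangent plane has a positive basis \((g_\theta,v)\) with \(v\in M_\theta\KK\).
\end{lemma}

\begin{proof}
The two halves of the local strong stable curve are strictly comparable with their base point. One half therefore lies below \(\Sigma_\theta\), and the other lies above it. Apart from a compact annulus around \(\gamma\), the surface \(W(\gamma)\) consists of the backward orbits of two compact fundamental arcs. These orbits tend uniformly to the origin and to infinity, respectively. So \(W(\gamma)\) is properly embedded, it meets \(\Sigma_\theta\) only in \(\gamma\), and \(W(\gamma)\cap\mathcal S\) is compact.

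By the Jordan--Brouwer theorem, the complement has two components. The slab is homeomorphic to \(\R^2\times[0,1]\), so one component contains all of \(\mathcal S\) outside a compact set. This component is the outside, and it contains the part of \(\Sigma_\theta\) beyond \(\gamma\). The other component has points both below and above \(\Sigma_\theta\). It therefore meets \(\Sigma_\theta\), necessarily in the disc.

Orient the cylinder by the basis \((g_\theta,v(t))\) along \(\gamma\). A basis of the required kind exists near \(\gamma\) by continuity. The backward flow carries it to any other point of \(W(\gamma)\), and it preserves \(g_\theta\), the cone \(M_\theta\KK\) and the orientation.
\end{proof}

\begin{lemma}\label{lem:barrier}
Let \((\theta,\gamma)\) and \((\theta',\gamma')\) be distinct points of \(\ZZ\) with \(|\theta'-\theta|<\varphi_0\). Then \(\gamma'\) does not meet \(W(\gamma)\).
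\end{lemma}

\begin{proof}
The case \(\theta'=\theta\) follows from Lemma~\ref{lem:cylinder}. Otherwise put \(\varphi=\theta'-\theta\) and consider a point of intersection. There \(g_{\theta'}\notin\pm\CC\) by \eqref{eq:unordered}, so \(g_\theta=T_{-\varphi}g_{\theta'}\notin\pm\CC\). For the basis in Lemma~\ref{lem:cylinder}, Lemma~\ref{lem:rotation} shows that \(\det(g_\theta,g_{\theta'},v)\) has the sign of \(\varphi\). Thus all intersections are transverse and have the same direction. A closed curve cannot meet a separating surface in this way.
\end{proof}

For a pair as in Lemma~\ref{lem:barrier}, write \(\gamma'\prec\gamma\) if \(\gamma'\) lies inside \(W(\gamma)\). The local strong stable curve depends continuously on \((\theta,\gamma)\), and the backward orbits above leave \(\mathcal S\) in a locally bounded time. Hence the validity of \(\gamma'\prec\gamma\) is locally constant on the set of such pairs. For orbits of the same system, \(\prec\) is the order of nesting on \(\Sigma_\theta\). On those orbits it is transitive and antisymmetric.

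\subsection{The curve of periodic orbits}

\begin{proposition}\label{prop:manifold}
The space \(\ZZ\) is a one-dimensional analytic manifold. The critical points of \(\theta\) on \(\ZZ\) are exactly the nonhyperbolic orbits. There is an orientation of \(\ZZ\) for which, at each \((\theta,\gamma)\), the neighboring orbits pass from the inside to the outside of \(W(\gamma)\).
\end{proposition}

\begin{proof}
Let \(\mathcal P(\eta,\theta)\) be the analytic return map near \(\gamma\), and let \(t_0\) be the period. By Lemma~\ref{lem:limits}, the space \(\ZZ\) is given locally by \(\mathcal P(\eta,\theta)=\eta\). Let \(n(t)\) be a solution of the adjoint equation that is an outward normal to \(W(\gamma)\). It is a nonzero multiple of \(g_\theta\times v(t)\), so \(n\cdot Bg_\theta\) never vanishes, by \eqref{eq:unordered} and Lemma~\ref{lem:rotation}. Variation of constants gives
\[
J=n(t_0)\cdot\partial_\theta\mathcal P=\int_0^{t_0}n\cdot Bg_\theta\,\dd t\ne0 .
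\]
The covector \(n(t_0)\) is a left eigenvector of \(\partial_\eta\mathcal P\) for \(\mu\), and \(\mu_s\ne1\). The fixed point equation therefore has rank two, also when \(\mu=1\). Its solutions form an analytic curve.

A nonzero tangent vector \((\delta\eta,\delta\theta)\) of this curve satisfies
\begin{equation}\label{eq:duff}
(\mu-1)\,n(t_0)\cdot\delta\eta+J\,\delta\theta=0 .
\end{equation}
If \(\mu\ne1\), then \(\delta\theta\ne0\), and hence \(n(t_0)\cdot\delta\eta\ne0\). If \(\mu=1\), then \(\delta\theta=0\) and \(\delta\eta\) is an eigenvector for \(\mu\), so again \(n(t_0)\cdot\delta\eta\ne0\). We orient \(\ZZ\) by the condition \(n(t_0)\cdot\delta\eta>0\).
\end{proof}

The sign of \(J\) is constant on each component of \(\ZZ\). Equation \eqref{eq:duff} is therefore Duff's rule that attracting and repelling cycles move in opposite directions as \(\theta\) increases.

\section{Global continuation from the Hopf points}\label{sec:global}

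Lemma~\ref{lem:barrier} compares only systems whose angles are close. We first extend the comparison along a branch.

\begin{lemma}\label{lem:order}
Let \((\Theta(s),\gamma(s))\), \(s_0\le s\le s_1\), be an injective, positively oriented analytic path in \(\ZZ\), with \(s_0<s_1\).
\begin{enumerate}
\item If the oscillation of \(\Theta\) is less than \(\varphi_0\), then \(\gamma(s_0)\prec\gamma(s_1)\), and \(\gamma(s_1)\) lies outside \(W(\gamma(s_0))\).
\item If \(\Theta(s_0)=\Theta(s_1)\), then \(\gamma(s_0)\prec\gamma(s_1)\).
\end{enumerate}
\end{lemma}

\begin{proof}
For \(s\) slightly below \(s_1\), the orbit \(\gamma(s)\) lies inside \(W(\gamma(s_1))\). Under the first hypothesis, Lemma~\ref{lem:barrier} keeps it there as \(s\) decreases to \(s_0\). The other half of the first assertion is proved in the same way.

We prove the second assertion for oscillation less than \(k\varphi_0/2\), by induction on \(k\). The case \(k=2\) is covered by the first assertion. Let \(k\ge3\). A nonconstant \(\Theta\) takes each value finitely often, and \(\prec\) is transitive at a fixed angle. We may therefore assume that \(\Theta\ne c=\Theta(s_0)\) on \((s_0,s_1)\), say \(\Theta>c\), and that the oscillation is at least \(\varphi_0\).

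Let \(t_1<\dots<t_m\), with \(m\ge2\), be the points where \(\Theta=c+\varphi_0/2\). On each \([t_j,t_{j+1}]\) the oscillation is less than \((k-1)\varphi_0/2\). Induction and transitivity give \(\gamma(t_1)\prec\gamma(t_m)\). On the connected set of pairs \([s_0,t_1]\times[t_m,s_1]\), the two angles differ by at most \(\varphi_0/2\). The relation is locally constant there, so it holds at \((s_0,s_1)\).
\end{proof}

\paragraph{There is no closed branch.}
A component of \(\ZZ\) that is a circle contains two distinct points with the same angle. There is a positively oriented path from each of them to the other. Lemma~\ref{lem:order} would make each of the two orbits enclose the other. Hence every component is an arc \((\Theta(s),\gamma(s))\), \(0<s<\infty\), which we orient positively.

\paragraph{The two kinds of end.}
Apply Lemma~\ref{lem:limits} to a sequence that tends to an end of the arc. Case (ii) would give a limit in \(\ZZ\), and so in the same component. This is impossible. Thus each limit either is a Hopf point or meets the boundary of the octant.

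We use Hopf's theorem in the following form \cite{MM}. Suppose a simple pair of eigenvalues crosses the imaginary axis at \(\pm i\omega\ne0\) with nonzero speed, and the remaining eigenvalue is nonzero. Then the small periodic orbits with period near \(2\pi/|\omega|\) form a single analytic half-arc that shrinks to the equilibrium. No assumption on the focus values is needed. By Proposition~\ref{prop:hopf} and Lemma~\ref{lem:limits}(i), each of the two Hopf points is therefore the limit of exactly one end of \(\ZZ\), and no other end accumulates on it.

\paragraph{The negative end is a Hopf point.}
Choose a finite grid of angles that contains \(\Theta(1)\), covers the range of \(\Theta\), and has mesh less than \(\varphi_0/2\). For each grid value \(c\) attained on \((0,1]\), let \(s_c\) be the largest point of \((0,1]\) at which it is attained.

Given \(s\le1\), let \(s'\ge s\) be the first point at which \(\Theta\) takes a grid value, and call this value \(c\). On \([s,s']\) the angle stays within \(\varphi_0/2\) of \(c\). If \(s'<s_c\), then \(\gamma(s')\prec\gamma(s_c)\) by Lemma~\ref{lem:order}, and Lemma~\ref{lem:barrier} gives \(\gamma(s)\prec\gamma(s_c)\). If \(s<s'=s_c\), the same relation follows from the first part of Lemma~\ref{lem:order}.

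All the orbits \(\gamma(s)\) with \(s\le1\) thus lie in \(\mathcal S\), on or inside finitely many cylinders. By Lemma~\ref{lem:cylinder} they stay in a compact subset of the open octant. The negative end is therefore a Hopf point.

\paragraph{The positive end approaches the boundary.}
Suppose that the positive end is a Hopf point. Choose \(s_0\) so large that the oscillation of \(\Theta\) on \([s_0,\infty)\) is less than \(\varphi_0\). All later orbits lie outside \(W(\gamma(s_0))\), while \(E\) lies inside it by Lemma~\ref{lem:necessary}. They cannot converge to \(E\). Hence the distance from \(\gamma(s)\) to the boundary tends to zero as \(s\to\infty\).

\medskip
Each component has exactly one Hopf end, so there are exactly two components. By Lemma~\ref{lem:gradient} and Proposition~\ref{prop:hopf}, the function \(\Phi\) is positive on one and negative on the other. This proves Theorem~\ref{thm:main}(a). Together with Proposition~\ref{prop:manifold} and Lemma~\ref{lem:order}, it also proves (b), except for the convergence of \(\Theta\) as \(s\to\infty\).

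\section{The boundary and generic hyperbolicity}\label{sec:boundary}

\subsection{Conditions that keep cycles away from the boundary}

Put \(\chi=\sum_i a_{ii}/r_i\). In class~27, the equation \(\chi=1\) says that the boundary characteristic number vanishes \cite{LTY}. By a \emph{connection} we mean an orbit in the open octant that joins two hyperbolic boundary equilibria, each with a one-dimensional unstable manifold. We say that a system has a \emph{regular boundary} if all boundary equilibria are hyperbolic, \(\chi\ne1\), and there is no connection.

\begin{lemma}\label{lem:noescape}
If \(M^*\) has a regular boundary, case (iii) of Lemma~\ref{lem:limits} does not occur.
\end{lemma}

\begin{proof}
Suppose it occurs, and let \(Q\in\Gamma\) be an equilibrium. The integral of \(g\) over \(\gamma_k\) vanishes, so the time average of \(x\) on \(\gamma_k\) is \(E\). The orbits \(\gamma_k\) therefore enter and leave a fixed small neighborhood of \(Q\), and they pass arbitrarily close to \(Q\). Limits of the entry and exit points show that \(\Gamma\) contains an orbit arriving at \(Q\) and an orbit leaving \(Q\).

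The stable manifold of \(Q\) contains a curve in the face of the species present at \(Q\), tangent to the Perron vector of that face. Near \(Q\), the other points of this curve are comparable with \(Q\), so they are not on \(\Sigma\). The arriving orbit is thus not on this curve. Hence the stable manifold has dimension two and the unstable manifold has dimension one. An orbit of \(\Gamma\) in the open octant would be a connection. It follows that \(\Gamma\subset\partial\Sigma\).

The circle \(\partial\Sigma\) consists of finitely many equilibria and the orbits between them. Since \(\Gamma\) both arrives at and leaves each of its equilibria, it is the whole circle, traversed in one direction. A hyperbolic two-species equilibrium either attracts or repels along both sides of its edge. So the only equilibria in \(\Gamma\) are the three points \((r_i/a_{ii})e_i\).

The normalized time measures on \(\gamma_k\) have an invariant weak limit. This limit is supported on the three equilibria and has barycenter \(E\). Its weights must be \(a_{ii}/r_i\), which gives \(\chi=1\), a contradiction.
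\end{proof}

\begin{lemma}\label{lem:countable}
The system \(M_\theta\) has a regular boundary for all but countably many \(\theta\).
\end{lemma}

\begin{proof}
We treat the three conditions in turn. Note that no component of \(R_\theta z\) vanishes identically unless \(z=0\), because a shift by \(2\pi/3\) permutes the components.

\emph{Hyperbolicity.} Let \(b_j\) be the columns of \(DM\), and put \(b=b_1+b_2+b_3\). Up to nonzero factors, the invasion rates at the axial equilibria of \(M_\theta\) are components of \(R_\theta(b\times b_i)\). In the same way, the principal minors of order two are components of \(R_\theta(b_i\times b_j)\). Since \(\det M\ne0\), these are nonzero trigonometric polynomials. The invasion rate at a two-species equilibrium never vanishes, because \(g_\theta\) vanishes only at \(E\). All eigenvalues at boundary equilibria are real. So these equilibria are hyperbolic for all but finitely many \(\theta\).

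\emph{The number \(\chi\).} We have \(\chi(\theta)=\sum_i(R_\theta b_i)_i/(R_\theta b)_i\), and it suffices to show that \(\chi\not\equiv1\). Suppose first that \(b\) is not parallel to \(\one\). The denominators then have the form \(c_0+c_1\cos(\theta-\theta_i)\), where \(c_0>c_1>0\) and the \(\theta_i\) differ by \(2\pi/3\). Each has two simple complex zeros modulo \(2\pi\), and the six zeros are distinct. If \(\chi\) were constant, each numerator would vanish at both zeros of its denominator and would be a constant multiple of it. Every \(b_i\) would be parallel to \(b\), contrary to \(\det M\ne0\).

If \(b=c\one\), then \(c\) is the Perron eigenvalue of \(R_\theta DM\), and \(\chi=\tr(R_\theta DM)/c\). Thus \(\chi=1\) is the Hopf condition for the family \(R_\theta DM\). Proposition~\ref{prop:hopf}, applied to \(DM\) with the identity as scaling matrix, shows that it holds at only two angles.

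\emph{Connections.} Work on an interval of angles where the boundary equilibria are hyperbolic. Let \(x(t)\) be a connection from \(Q\) to \(Q'\). Let \(\psi(t)\) be a nonzero adjoint solution, in the coordinates \(x\), that is normal to the stable manifold of \(Q'\). It decays exponentially as \(t\to\pm\infty\), and \(n=X\psi\) solves the adjoint equation in \eqref{eq:var}. The derivative in \(\theta\) of the splitting between the unstable manifold of \(Q\) and the stable manifold of \(Q'\) is a nonzero multiple of the Melnikov integral \cite{HS}
\[
\int_{-\infty}^{\infty}\psi\cdot\partial_\theta(Xg_\theta)\,\dd t=\int_{-\infty}^{\infty}n\cdot Bg_\theta\,\dd t .
\]

The vector \(m=M_\theta^{\mathsf T}n\) solves \(\dot m=M_\theta^{\mathsf T}Xm\). If it were in \(\pm\KK\) at some time, its norm would increase from then on, whereas \(n\to0\). So at each time \(m\) has entries of both signs, and \(n\) annihilates some nonzero \(v\in M_\theta\KK\). It also annihilates \(g_\theta\). The connection lies on \(\Sigma_\theta\), so \(g_\theta\), \(Bg_\theta\) and \(v\) are independent by \eqref{eq:unordered} and Lemma~\ref{lem:rotation}. Hence \(n\cdot Bg_\theta\) never vanishes, and the integral is nonzero.

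For each bound on the travel time between the local unstable and stable manifolds, the angles with a connection are therefore isolated. There are only countably many such angles in all.
\end{proof}

\subsection{Completion of the proofs}

Remove from the circle the two Hopf angles, the critical values of \(\theta\) on \(\ZZ\), and the angles excluded in Lemma~\ref{lem:countable}. An analytic function on an arc has countably many critical values, so the removed set is countable.

At any remaining angle, all periodic orbits of \(M_\theta\) are hyperbolic. Only case (ii) of Lemma~\ref{lem:limits} can occur for matrices converging to \(M_\theta\). Applied to a constant sequence of matrices, this shows that \(M_\theta\) has finitely many periodic orbits. Applied to a general sequence, it shows that every periodic orbit of a nearby matrix is the continuation of one of them. This proves Theorem~\ref{thm:main}(c).

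If the bounded function \(\Theta\) had no limit as \(s\to\infty\), it would take every value in some interval infinitely often. This contradicts (c), and the proof of Theorem~\ref{thm:main} is complete. Lemma~\ref{lem:noescape} also describes how each arc ends. The limiting system has a nonhyperbolic boundary equilibrium, or a connection, or \(\chi=1\).

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Let \(\mathcal G\) be the set of matrices that have a neighborhood in which all periodic orbits are hyperbolic and their number is finite and constant. This set is open. Let \(U\) be a nonempty open set of positive matrices that are not strongly cyclic. If no system in \(U\) has a periodic orbit, then \(U\subset\mathcal G\). Otherwise Theorem~\ref{thm:main}(c) applies to some \(M\in U\), and it gives a small \(\theta\) with \(M_\theta\in U\cap\mathcal G\).
\end{proof}

The function \(\Theta\) has two further consequences for counting cycles.

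\begin{corollary}\label{cor:count}
Suppose that \(M\) is not strongly cyclic.
\begin{enumerate}
\item If \eqref{eq:model} has \(k\) limit cycles, then there are arbitrarily close strictly competitive Lotka--Volterra systems with at least \(k\) hyperbolic limit cycles.
\item If \eqref{eq:model} has a periodic orbit that is not isolated, then \(E\) is a center, its periodic orbits extend to the boundary of the octant, and there is no limit cycle.
\end{enumerate}
\end{corollary}

\begin{proof}
Limit cycles correspond to isolated zeros of \(\Theta\). A zero of odd order gives one nearby simple solution of \(\Theta=\theta\) for every small \(\theta\ne0\). A zero of even order gives two for one sign of \(\theta\). We choose a sign that splits at least half of the zeros of even order.

A zero that is not isolated forces \(\Theta\equiv0\). The whole arc then belongs to the given system, and the other arc does not meet it.
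\end{proof}

\subsection{The nine-cycle examples}\label{sec:examples}

If the entries in each column of \(M\) differ by a factor less than four, their square roots satisfy the strict triangle inequalities. We can then take \(D=I\). Moreover, no permutation is dominant, because each matrix \(N\) in the proof of Lemma~\ref{lem:cone} satisfies \(\one<N\one\).

To two decimal places, the critical matrix of Li, Tian and Yu \cite{LTY} and the matrix of Wang, Shao and Dai \cite{WSD} are, in our sign convention,
\[
\begin{pmatrix}0.58&2.93&1.32\\0.73&3.82&1.03\\0.40&3.75&1.00\end{pmatrix},
\qquad
\begin{pmatrix}1.00&2.09&1.21\\0.84&1.74&2.49\\1.70&1.99&2.72\end{pmatrix}.
\]
Both satisfy the column condition, as do all nearby matrices. In each nine-cycle system, the large cycles therefore lie on the same Hopf arc as the small ones. Since \(\Theta\) has at least nine isolated zeros, this arc passes through at least eight folds of periodic orbits.

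\section{Conclusion}

For a system that is not strongly cyclic and has a periodic orbit, a quadratic cone separates the velocities of periodic orbits from their strong stable directions. Rotation about its axis preserves strict competition and unfolds every periodic orbit. All cycles of the system then belong to one branch, which starts at a Hopf point and ends at the boundary. For a generic system they are all hyperbolic.

In this class, the question of a uniform bound for the number of limit cycles becomes a question about the zeros of \(\Theta\), and the center problem asks when \(\Theta\) is constant. Both remain open. It is also open whether Corollary~\ref{cor:generic} holds for strongly cyclic systems, to which Lemma~\ref{lem:cone} does not extend.

\end{document}
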